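\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examples}{Examples}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}

\begin{document}

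\title{Algebraic Isomorphisms of Graph Tensor Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tensor algebras $\T^+(G)$ of countable directed graphs up to isomorphism of abstract algebras. The graph is not an invariant, which answers a question left open by Katsoulis and Kribs. An isomorphism can change the number of edges between finitely many pairs of vertices of a special kind, and it can change nothing else. When there are finitely many vertices, the complete invariant is a graph obtained from $G$ by an explicit saturation.

We also determine the graphs for which every epimorphism onto $\T^+(G)$ is continuous, and those for which $\T^+(G)$ has a unique complete algebra norm. For an arbitrary $\ca$-correspondence we show that the discontinuity of an epimorphism onto the tensor algebra is confined to a nilpotent ideal, on which the coefficient algebra acts through a finite dimensional quotient.
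\end{abstract}

\maketitle

\section{Introduction}

A countable directed graph $G$ determines a non-selfadjoint operator algebra $\T^+(G)$, generated by the vertex projections and the creation operators on the path space. These algebras are basic examples of the tensor algebras of Muhly and Solel \cite{MS}, and their weak closures are the free semigroupoid algebras of Kribs and Power \cite{KP}. A recurring feature of tensor algebras is that the multiplication alone remembers the data used in their construction. This line of research goes back to Arveson and Josephson \cite{ArvJ}. Davidson and Katsoulis proved that algebraic isomorphisms detect the conjugacy class of a topological dynamical system \cite{DK08} and the piecewise conjugacy class of a multivariable one \cite{DK}. Davidson and Roydor \cite{DR} obtained an analogous result for compact topological graphs.

For countable graphs, Solel \cite{Sol} recovered $G$ from the isometric isomorphism class of $\T^+(G)$. Independently, Katsoulis and Kribs \cite[Theorem 2.11]{KK} recovered it from the Banach algebra structure. They also showed that epimorphisms onto $\T^+(G)$ are continuous when $G$ has no sinks or no sources, so that the abstract algebra suffices in that case \cite[Theorem 2.14 and Corollary 2.15]{KK}. Their argument adapts the use of Sinclair's stability lemma by Donsig, Hudson and Katsoulis \cite{DHK}. The same method has since been applied to stochastic matrices \cite{DM}, weighted partial systems \cite{Dor} and monomial ideals \cite{KS}. The case of arbitrary graphs was left open in \cite{KK}, in the discussion following Corollary 2.15. It consists of two problems.
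\begin{itemize}
\item[(i)] Decide whether the abstract algebra $\T^+(G)$ determines $G$ and, if it does not, find a complete invariant.
\item[(ii)] Determine the graphs for which isomorphisms, or epimorphisms, onto $\T^+(G)$ are automatically continuous.
\end{itemize}

We solve both problems for all countable graphs. The abstract algebra does not determine the graph, even when there are only three vertices (Example~\ref{E:three}). The ambiguity comes from what we call flexible pairs of vertices (Definition~\ref{D:flex}). Theorem~\ref{T:main} states that two graphs have isomorphic tensor algebras if and only if, after relabelling, they have the same flexible pairs and their edge multiplicities differ at only finitely many pairs, all of them flexible. In general, flexibility is a codimension condition in a Hilbert space of paths. For graphs with finitely many vertices we express it combinatorially, and Corollary~\ref{C:finite} gives a normal form. Theorem~\ref{T:cont} answers problem (ii). The conditions for epimorphisms and for isomorphisms turn out to be different.

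The proof has two halves. Theorem~\ref{T:sep} locates the discontinuity of an epimorphism. It holds for tensor algebras of arbitrary $\ca$-correspondences and yields a continuity criterion in that generality (Corollary~\ref{C:corr}). Theorem~\ref{T:extend} constructs the discontinuous isomorphisms. It is a classical observation that linear functionals vanishing on the square of an ideal can produce discontinuous homomorphisms; see \cite{Dales}. In our setting a change at one pair of vertices has to be propagated along all paths through that pair, and we do this by an elimination procedure.

The final section contains examples. One of them shows that the statement in \cite[Corollary 2.16]{KK}, that graphs without loop edges are determined algebraically, needs an additional hypothesis. (Our numbering for \cite{KK} refers to the arXiv version.)

\section{Preliminaries}

Algebras are complex, and homomorphisms are linear but are not assumed to be continuous. We write $\A^1=\A\oplus\bbC 1$ for the unitization of $\A$ and $\fc$ for the cardinality of the continuum.

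\begin{definition}\label{D:graded}
An operator algebra $\A$ is \emph{graded over a $\ca$-algebra $A$} if it carries a point-norm continuous action of $\bbT$ by isometric automorphisms, whose spectral subspaces satisfy $\A_0=A$ and $\A_n=0$ for $n<0$.
\end{definition}

Let $E_n\colon\A\to\A_n$ be the Fourier projections; they separate the points of $\A$. Put $\A_{\geq n}=\bigcap_{k<n}\ker E_k$ and $\A_+=\A_{\geq1}$. These are closed ideals with zero intersection, and a product of $n$ elements of $\A_+$ lies in $\A_{\geq n}$. Integration against the Poisson kernel gives contractive endomorphisms $\gamma_t=\sum_n t^nE_n$ for $0\le t<1$. With $\gamma_1=\mathrm{id}$, the path $t\mapsto\gamma_t(a)$ is norm continuous on $[0,1]$ for every $a\in\A$.

\begin{examples}
The gauge action makes the tensor algebra $\T^+(X)$ of a $\ca$-correspondence $X$ over $A$ graded over $A$. Here $\A_n=X^{\otimes n}$ and homogeneous elements multiply by tensoring \cite{MS}. In particular $\T^+(G)$ is graded over $c_0(G^0)$. Tensor algebras of subproduct systems, and semicrossed products of $\ca$-algebras by free or free abelian monoids, are further examples.
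\end{examples}

Let $\theta\colon\B\to\A$ be an epimorphism of Banach algebras. Its \emph{separating ideal} $\fS=\fS(\theta)$ is the closed ideal of all limits $\lim_n\theta(b_n)$ with $b_n\to0$. We use the following standard facts.
\begin{itemize}
\item[(S1)] If $R$ is a bounded linear map from $\A$ to a Banach space, then $R\theta$ is continuous if and only if $R\fS=0$ \cite[Lemma 1.3]{Sin}.
\item[(S2)] For every sequence $(a_n)$ in $\A^1$, the subspaces $\overline{a_1\cdots a_n\fS}$ are eventually constant, and so are the subspaces $\overline{\fS a_n\cdots a_1}$. This is Sinclair's stability lemma \cite{Sin}; see \cite[Lemma 2.12]{KK}.
\item[(S3)] If $\A$ is semisimple, then $\theta$ is continuous \cite{John}.
\end{itemize}

Let $G$ be a countable directed graph with vertex set $G^0$ and with source and range maps $s$ and $r$. The \emph{multiplicity} $m(u,v)\in\{0,1,\dots,\infty\}$ is the number of edges from $u$ to $v$. We also call it the multiplicity of each of these edges. Paths are written from right to left, so $\mu=e_n\cdots e_1$ has first edge $e_1$ and last edge $e_n$. Vertices are paths of length $0$. If $\mu=\alpha\beta$, then $\alpha$ is a \emph{left segment} and $\beta$ is a \emph{right segment} of $\mu$. A \emph{cycle} is a closed path of positive length. We write $u\preceq v$ if there is a path from $u$ to $v$, and $u\prec v$ if in addition $u\neq v$.

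On the Hilbert space with orthonormal basis $\{\xi_\mu\}$ indexed by the paths, let $L_\mu\xi_\nu=\xi_{\mu\nu}$ if $s(\mu)=r(\nu)$, and $L_\mu\xi_\nu=0$ otherwise. For a vertex $v$ we write $P_v=L_v$, and for a finite set $F$ of vertices $P_F=\sum_{v\in F}P_v$. The tensor algebra $\A=\T^+(G)$ is the norm closure of the \emph{polynomials}, that is, of $\spn\{L_\mu\}$. The projections $P_F$ form an approximate identity. An element $a\in\A$ is determined by its coefficients $a(\mu)=\langle a\xi_{s(\mu)},\xi_\mu\rangle$, and
\begin{equation}\label{eq:conv}
(ab)(\mu)=\sum_{\mu=\alpha\beta}a(\alpha)b(\beta).
\end{equation}

\begin{lemma}\label{L:basic}
Let $\A=\T^+(G)$.
\begin{itemize}
\item[(i)] If $u$ lies on no cycle, then $L_\mu^*L_\nu=\delta_{\mu\nu}P_u$ for paths $\mu,\nu$ with source $u$. Hence the coefficients identify $\A P_u$ isometrically with the $\ell^2$-space over these paths.
\item[(ii)] If $a\in\A$ and $a(\alpha)=0$ for every proper left segment $\alpha$ of $\nu$, then $L_\nu^*a\in\A$ and $(L_\nu^*a)(\mu)=a(\nu\mu)$.
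\item[(iii)] Let $K$ be obtained from $G$ by deleting some edges. Then $\T^+(K)$ is isometrically the subalgebra of elements of $\A$ supported on the paths of $K$. Restriction of coefficients is a contractive epimorphism of $\A$ onto $\T^+(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
If one path with source $u$ is a proper left segment of another, then $u$ lies on a cycle. This gives (i). Item (ii) is clear for polynomials, and $a$ is a limit of polynomials that satisfy the same finitely many conditions.

For (iii), every path of $G$ factors uniquely as $\kappa\nu$, where $\kappa$ is a path of $K$ and $\nu$ either has length $0$ or has its last edge outside $K$. For fixed $\nu$, the span of the $\xi_{\kappa\nu}$ reduces the generators coming from $K$. It is a copy of the part of the path space of $K$ with source $r(\nu)$. So the inclusion is isometric. Compression to the path space of $K$ restricts coefficients and takes polynomials to polynomials, and it is multiplicative by \eqref{eq:conv}. The remaining assertions follow.
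\end{proof}

For vertices $u,v$ put $\A(u,v)=P_v\A P_u$. If $u\ne v$, the space of \emph{decomposable} elements is the algebraic span
\[
\D(u,v)=\spn\{xy \mid x\in P_v\A_+,\ y\in\A_+P_u\}\subseteq\A(u,v).
\]
Let $d(u,v)$ be the Hamel dimension of $\A(u,v)/\D(u,v)$. We add a subscript $G$ to $m$, $d$ or $\D$ when several graphs are present.

\begin{definition}\label{D:flex}
A vertex $u$ is \emph{initial} if $\{w\mid w\preceq u\}$ is finite and none of its elements lies on a cycle. A vertex $v$ is \emph{terminal} if the same holds for $\{w\mid v\preceq w\}$. A pair $(u,v)$ of distinct vertices is \emph{flexible} if $u$ is initial, $v$ is terminal and $d(u,v)$ is infinite.
\end{definition}

\section{Decomposable elements and elimination}

The goal of this section is Theorem~\ref{T:extend}, which assembles an isomorphism of tensor algebras from linear maps chosen one pair of vertices at a time. Its hypothesis involves the cardinals $d(u,v)$, so we begin by finding their possible values. The first half of the next proof is the category argument of Christensen \cite{Chr} and Loy \cite{Loy}.

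We need four facts about Polish spaces \cite[21.6, 9.9, 8.41, 19.1]{Kec}. Analytic sets have the Baire property. If a subset $Z$ of a Polish group is non-meager and has the Baire property, then $Z^{-1}Z$ is a neighborhood of the identity (Pettis). A subset of a product that has the Baire property is meager if comeager many of its sections are meager (Kuratowski--Ulam). Finally, if $Z$ is perfect and $R_n\subseteq Z^n$ is meager for each $n$, then some Cantor set in $Z$ contains no tuple of distinct points from any $R_n$ (Mycielski).

\begin{lemma}\label{L:dich}
Let $u\neq v$. Then either $d(u,v)=\fc$ or $d(u,v)=m(u,v)<\infty$. In the second case $\D(u,v)$ consists of all elements of $\A(u,v)$ that vanish on the edges. Moreover there is then a constant $C$ such that every $z\in\D(u,v)$ is a finite sum $\sum_ix_iy_i$ with
\[
x_i\in P_v\A_+,\qquad y_i\in\A_+P_u,\qquad \sum_i\nor{x_i}\nor{y_i}\le C\nor{z}.
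\]
\end{lemma}
\begin{proof}
Write $Z=\A(u,v)$ and $\D=\D(u,v)$. The edge coefficients map $Z$ onto an $\ell^2$-space of dimension $m(u,v)$. The kernel is the closed span of the $L_\mu\in Z$ of length at least $2$, which is $\overline{\D}$.

Let $D_N$ be the set of sums of $N$ products $xy$ with $x\in P_v\A_+$, $y\in\A_+P_u$ and $\nor{x},\nor{y}\le N$. Since $\A$ is separable, each $D_N$ is analytic, and so is their union $\D$.

Suppose that $\D$ has a finite dimensional complement $V$, and let $V_N$ be the ball of radius $N$ in $V$. The analytic sets $D_N+V_N$ cover $Z$, so one of them is non-meager. By Pettis' theorem, $D_N-D_N+V_{2N}$ is a neighborhood of $0$. Thus the projection onto $V$ along $\D$ is bounded, and $D_N-D_N$ contains a ball of $\D$. So $\D$ is closed, and all the assertions of the second case follow.

Suppose that $\D$ has infinite codimension. For finite dimensional $V$, the proper analytic subspace $\D+V$ is meager by Pettis' theorem. The set $R_n\subseteq Z^n$ of tuples that are linearly dependent modulo $\D$ is analytic. Its section over a point outside $R_{n-1}$ has the form $\D+V$. By induction and the Kuratowski--Ulam theorem, every $R_n$ is meager. Mycielski's theorem now gives $\fc$ vectors that are independent modulo $\D$. Since $Z$ has cardinality $\fc$, we get $d(u,v)=\fc$.
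\end{proof}

A \emph{frame} for $G$ is a pair $(U,T)$ of finite sets of vertices such that no vertex of $F=U\cup T$ lies on a cycle, and
\[
w\preceq u\in U\ \Rightarrow\ w\in U,\qquad\quad T\ni v\preceq w\ \Rightarrow\ w\in T.
\]
The elements of $U$ are then initial and those of $T$ are terminal. Conversely, any finite sets of initial and of terminal vertices can be enlarged to a frame. The sets $U$ and $T$ may intersect.

Given a frame, introduce an extra index $*$ and put $P_*=1-P_F$. Then $\A$ is the direct sum of the finitely many \emph{blocks} $\A(p,q)=P_q\A P_p$, where $p,q\in F\cup\{*\}$. A pair $(u,v)$ is \emph{critical} if $u\in U$, $v\in T$ and $u\neq v$. An index $t$ is \emph{interior} for $(u,v)$ if $t=*$, or if $t\in F$ and $u\prec t\prec v$. Since $\A(w,w)=\bbC P_w$ for $w\in F$, a critical pair satisfies
\begin{equation}\label{eq:D}
\D(u,v)=\sum_{t\text{ interior}}\spn\,\A(t,v)\A(u,t).
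\end{equation}
The relation $\preceq$ is a partial order on $F$. Fix an enumeration of $F$ that is compatible with it. The \emph{gap} of a critical pair $u\prec v$ is the difference of the positions of $v$ and $u$. If $t$ is interior, then each of $(u,t)$ and $(t,v)$ is either non-critical or has smaller gap.

\begin{lemma}[Elimination]\label{L:elim}
Let $(u,v)$ be critical and let $\sum_ix_iy_i=0$ be a finite relation, with $x_i\in\A(t_i,v)$, $y_i\in\A(u,t_i)$ and every $t_i$ interior. Let $W=\{t_i\}\setminus\{*\}$, and for $w\in W$ let $I_w=\{i\mid t_i=w\}$.
\begin{itemize}
\item[(i)] Suppose that $w\in T$ is maximal in $W$ and that the $x_j$, $j\in I_w$, are linearly independent. Then for each $j\in I_w$ there are $a_{ji}\in\A(t_i,w)$ with $y_j=\sum_{i\notin I_w}a_{ji}y_i$.
\item[(ii)] Suppose that $w\in U$ is minimal in $W$ and that the $y_j$, $j\in I_w$, are linearly independent. Then for each $j\in I_w$ there are $a_{ij}\in\A(w,t_i)$ with $x_j=\sum_{i\notin I_w}x_ia_{ij}$.
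\end{itemize}
\end{lemma}
\begin{proof}
(i) For $x\in\A(w,v)$ and a path $\nu$ from $w$ to $v$, Lemma~\ref{L:basic}(i) gives $L_\nu^*x=x(\nu)P_w$. Coefficients separate points, so there is a finite linear combination $R$ of these operators $L_\nu^*$ with $Rx_i=\delta_{ij}P_w$ for all $i\in I_w$.

A proper left segment of such a $\nu$ has source $w'\succ w$. This vertex lies in $T$, and it is not in $W$ by maximality. Hence no $x_i$ has a nonzero coefficient on that segment, and $Rx_i\in\A(t_i,w)$ by Lemma~\ref{L:basic}(ii). Multiply the relation on the left by $R$ and take $a_{ji}=-Rx_i$.

(ii) Let $\nu$ be a path from $u$ to $w$. By Lemma~\ref{L:basic}(i), the formula $\sigma_\nu(y)(\mu)=y(\mu\nu)$ defines a linear map $\sigma_\nu\colon\A P_u\to\A P_w$. For $y\in\A(u,w)$ we have $\sigma_\nu(y)=y(\nu)P_w$. So some finite linear combination $\sigma$ of these maps satisfies $\sigma(y_i)=\delta_{ij}P_w$ for all $i\in I_w$.

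A proper right segment of $\nu$ has range $w'\prec w$, which lies in $U\setminus W$. Hence no $y_i$ has a nonzero coefficient on it, and \eqref{eq:conv} gives $\sigma(x_iy_i)=x_i\sigma(y_i)$ for every $i$. Apply $\sigma$ to the relation and take $a_{ij}=-\sigma(y_i)$.
\end{proof}

\begin{theorem}\label{T:extend}
Let $G$ and $H$ be graphs with the same vertices and the same relation $\preceq$, and let $(U,T)$ be a frame for both. Assume that $G$ and $H$ have the same edges, apart from those that go from $U$ to $T$. If $d_G(u,v)=d_H(u,v)$ for every critical pair, then $\T^+(G)$ and $\T^+(H)$ are isomorphic as algebras.
\end{theorem}
\begin{proof}
Put $\A=\T^+(G)$ and $\B=\T^+(H)$. Let $K$ be the common subgraph obtained by deleting all edges from $U$ to $T$, and put $\C=\T^+(K)$. By Lemma~\ref{L:basic}(iii), $\C$ is a subalgebra of both $\A$ and $\B$. We will define linear bijections $\phi\colon\A(p,q)\to\B(p,q)$ such that, for every index $t$,
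\begin{equation}\tag{$M_{p,q}$}
\phi(xy)=\phi(x)\phi(y),\qquad x\in\A(t,q),\ y\in\A(p,t).
\end{equation}
Their direct sum is the required isomorphism.

A path that contains an edge from $U$ to $T$ starts in $U$, ends in $T$ and is not closed. So for non-critical $(p,q)$ we have $\A(p,q)=\C(p,q)=\B(p,q)$, and we let $\phi$ be the identity on this block. If $x$ and $y$ in $(M_{p,q})$ are nonzero and one of $(t,q)$, $(p,t)$ is critical, then $(p,q)$ is critical as well. Hence $(M_{p,q})$ holds for all non-critical pairs.

If $(u,v)$ is critical and $u\not\prec v$, then both blocks are zero and there is nothing to prove. We treat the other critical pairs in order of increasing gap. Thus, when we reach $(u,v)$, the map $\phi$ has been defined on the blocks $(u,t)$ and $(t,v)$ for each interior $t$, and both $(M_{u,t})$ and $(M_{t,v})$ hold.

\medskip
\noindent\textit{Claim.} If $\sum_ix_iy_i=0$ is a relation as in Lemma~\ref{L:elim}, then $\sum_i\phi(x_i)\phi(y_i)=0$.

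\noindent\textit{Proof of the Claim.}
We use induction on the size of $W$. If $W$ is empty, then all the factors belong to $\C$ and are fixed by $\phi$, so the two sums are the same element of $\C$.

Suppose that $W$ meets $T$. Then $W$ has a maximal element $w$ that lies in $T$. By bilinearity we may assume that the $x_j$, $j\in I_w$, are linearly independent; if no such terms remain, the inductive hypothesis applies at once. Let $a_{ji}$ be as in Lemma~\ref{L:elim}(i), and for $i\notin I_w$ put
\[
x_i'=x_i+\sum_{j\in I_w}x_ja_{ji}\in\A(t_i,v).
\]
Then $\sum_{i\notin I_w}x_i'y_i=0$, and $w$ does not occur in this relation. By $(M_{u,w})$ we have $\phi(y_j)=\sum_{i\notin I_w}\phi(a_{ji})\phi(y_i)$. By $(M_{t_i,v})$ we have $\phi(x_ja_{ji})=\phi(x_j)\phi(a_{ji})$. Therefore
\[
\sum_i\phi(x_i)\phi(y_i)=\sum_{i\notin I_w}\phi(x_i')\phi(y_i)=0.
\]

If $W$ is nonempty and does not meet $T$, then $W\subseteq U$. Choose $w$ minimal in $W$, make the $y_j$, $j\in I_w$, independent, and use Lemma~\ref{L:elim}(ii). With $y_i'=y_i+\sum_{j\in I_w}a_{ij}y_j$ we get the relation $\sum_{i\notin I_w}x_iy_i'=0$. The same computation, now using $(M_{w,v})$ and $(M_{u,t_i})$, proves the Claim.

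\medskip
The Claim also applies to $\phi^{-1}$. In view of \eqref{eq:D}, the rule
\[
\sum_ix_iy_i\longmapsto\sum_i\phi(x_i)\phi(y_i)
\]
is a well defined linear bijection of $\D_G(u,v)$ onto $\D_H(u,v)$. These subspaces have equal codimension, so it extends to a linear bijection $\phi\colon\A(u,v)\to\B(u,v)$. Any such extension satisfies $(M_{u,v})$. Indeed, for interior $t$ this is the definition, and for $t\in\{u,v\}$ it is linearity. For any other $t$, one of the two blocks is zero in both algebras.
\end{proof}

\begin{corollary}\label{C:auto}
Let $u\prec v$, with $u$ initial and $v$ terminal. Let $z_0\in\A(u,v)$, and let $\lambda$ be a linear functional on $\A(u,v)$ that vanishes on $\D(u,v)+\bbC z_0$. Then $z\mapsto z+\lambda(z)z_0$ extends to an automorphism of $\A=\T^+(G)$.
\end{corollary}
\begin{proof}
Run the preceding construction with $H=G$ and a frame that has $u\in U$ and $v\in T$. Choose the identity at every pair treated before $(u,v)$. The induced map on $\D(u,v)$ is then the identity, and $z\mapsto z+\lambda(z)z_0$ is a bijective extension of it.
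\end{proof}

\section{The main results}

We first locate the separating ideal. The use of (S2) follows \cite{DHK} and \cite[Theorem 2.14]{KK}. A category argument removes the need for a distinguished non-terminating product.

\begin{theorem}\label{T:sep}
Let $\A$ be graded over $A$, and let $\fS$ be the separating ideal of an epimorphism $\theta$ from a Banach algebra onto $\A$. Then:
\begin{enumerate}
\item $\fS\subseteq\A_+$.
\item There is an $N$ such that every product of $N$ elements of $\A_+$ annihilates $\fS$ on both sides. In particular $\fS$ is nilpotent.
\item There is a closed ideal $J$ of finite codimension in $A$ with $J\fS=\fS J=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The epimorphism $E_0\theta$ is continuous by (S3), so (1) follows from (S1). For (2) and (3) we treat left multiplication; the other side is symmetric.

Let $O_n$ be the set of sequences $(a_k)$ in $\A_+$ with $a_1\cdots a_n\fS\ne0$, and suppose that every $O_n$ is nonempty. It is open in the product topology. It is also dense, because a nonzero multilinear map cannot vanish on a nonempty open set. By Baire's theorem some sequence lies in every $O_n$. For this sequence the nonzero spaces $\overline{a_1\cdots a_n\fS}\subseteq\A_{\ge n}$ are eventually constant, by (S2). This contradicts $\bigcap_n\A_{\geq n}=0$ and proves (2).

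The set $J_0=\{a\in A\mid a\fS=0\}$ is a closed ideal of $A$. If $A/J_0$ is infinite dimensional, there is a selfadjoint $h\in A$ whose image in $A/J_0$ has infinite spectrum. Choose pairwise disjoint open intervals $I_n$ that meet this spectrum and miss $0$. Choose $g_n\in C_c(I_n)$ with $g_n(h)\notin J_0$, and $f_n\in C_c(I_n)$ with $f_ng_n=g_n$. Put $a_n=1-f_n(h)$. Then $g_{n+1}(h)$ annihilates $a_1\cdots a_{n+1}\fS$ but does not annihilate $a_1\cdots a_n\fS$. This holds for every $n$, contrary to (S2). So $J_0$ has finite codimension, and we let $J$ be its intersection with the right annihilator.
\end{proof}

\begin{corollary}\label{C:corr}
Let $X$ be a $\ca$-correspondence over $A$ with left action $\phi_X$. Every epimorphism from a Banach algebra onto $\T^+(X)$ is continuous under either of the following hypotheses.
\begin{enumerate}
\item $\ker\phi_X$ contains no nonzero finite dimensional ideal of $A$.
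\item The left action is nondegenerate, and the quotient of $A$ by the ideal $I_X=\overline{\spn}\langle X,X\rangle$ has no nonzero finite dimensional representation.
\end{enumerate}
In particular this is the case if $\phi_X$ is injective, or if $X$ is full and nondegenerate.
\end{corollary}
\begin{proof}
Put $\A=\T^+(X)$, assume that $\fS\ne0$, and let $J$ be as in Theorem~\ref{T:sep}. Multiply a nonzero element of $\fS$ by elements of $\A_+$, first on the left and then on the right, for as long as the result can be kept nonzero. By Theorem~\ref{T:sep}(2) we arrive at a nonzero $a\in\fS$ with $\A_+a=a\A_+=0$. Choose $n\geq1$ with $\xi=E_n(a)\neq0$. Then $J\xi=\xi J=0$, and $\xi\otimes\eta=0$ and $\eta\otimes\xi=0$ for all $\eta\in X$.

The equations $\xi\otimes\eta=0$ say that $\langle\xi,\xi\rangle\in\ker\phi_X$. This nonzero element also belongs to the annihilator of $J$, which is an ideal that embeds in $A/J$. So (1) fails. The equations $\eta\otimes\xi=0$ give $I_X\xi=0$. If the left action is nondegenerate, then $A\xi\neq0$ and hence $I_X+J\neq A$. So (2) fails as well.
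\end{proof}

\begin{lemma}\label{L:frame}
If $\fS$ is the separating ideal of an epimorphism onto $\A=\T^+(G)$, then $\fS\subseteq P_T\A_+P_U$ for some frame $(U,T)$.
\end{lemma}
\begin{proof}
The sets $T=\{v\mid P_v\fS\neq0\}$ and $U=\{u\mid\fS P_u\neq0\}$ are finite by Theorem~\ref{T:sep}(3), and $\fS=P_T\fS P_U\subseteq P_T\A_+P_U$. If a path $\nu$ starts in $T$, then $L_\nu\fS\neq0$ by \eqref{eq:conv}. Hence $r(\nu)\in T$, and $\nu$ has length less than $N$ by Theorem~\ref{T:sep}(2). Likewise a path that ends in $U$ starts in $U$ and has length less than $N$. In particular no vertex of $U\cup T$ lies on a cycle.
\end{proof}

We recover vertices from characters and edges from point derivations. For continuous isomorphisms this is the method of \cite{KK} and \cite{Sol}, where point derivations appear as two dimensional nest representations.

Every character of $\A$ is continuous, so it takes the value $1$ at exactly one $P_u$. Let $M_u$ be the set of characters with $\chi(P_u)=1$, and let $\chi_u\in M_u$ be given by $\chi_u(a)=a(u)$. The set $M_u$ is clopen in the character space, and the path $t\mapsto\chi\gamma_t$ joins $\chi_u$ to any $\chi\in M_u$. So the sets $M_u$ are the connected components.

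A \emph{$(\chi,\psi)$-derivation} is a linear functional satisfying $\delta(ab)=\chi(a)\delta(b)+\delta(a)\psi(b)$. The multiples of $\chi-\psi$ are the \emph{inner} ones.

\begin{lemma}\label{L:der}
Let $\chi\in M_v$ and $\psi\in M_u$. Modulo the inner ones, the continuous $(\chi,\psi)$-derivations form a space of dimension at most $m(u,v)$ whenever $m(u,v)$ is finite. The functionals $\delta_e(a)=a(e)$, where $e$ runs over the edges from $u$ to $v$, are $(\chi_v,\chi_u)$-derivations that are independent modulo the inner ones.
\end{lemma}
\begin{proof}
If $u=v$, then $\delta(P_u)=0$. If $u\neq v$, we can arrange this by adding an inner derivation, and then $\delta(P_v)=\delta(P_vP_u)-\delta(P_u)=0$. In both cases $\delta(a)=\delta(P_vaP_u)$ for all $a$. So $\delta$ vanishes on all the generators $P_w$ and $L_e$, except possibly on the edges from $u$ to $v$. A continuous derivation is determined by its values on generators, which proves the first statement. The second follows from \eqref{eq:conv}.
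\end{proof}

Now let $\phi\colon\A=\T^+(G)\to\B=\T^+(H)$ be an algebraic isomorphism. Composition with $\phi$ is a homeomorphism of the character spaces, and so it matches their components. We identify $G^0$ with $H^0$ in such a way that $\chi\in M_u$ if and only if $\chi\phi\in M_u$.

\begin{lemma}\label{L:inv}
Under this identification, $G$ and $H$ have the same initial vertices and the same terminal vertices. If $u$ is initial, $v$ is terminal and $u\neq v$, then $d_G(u,v)=d_H(u,v)$.
\end{lemma}
\begin{proof}
The idempotent $q=\phi(P_u)$ satisfies $\chi_w(q)=\delta_{uw}$, so $E_0(q)=P_u$. Thus $\gamma_t(q)$ is a continuous path of idempotents from $P_u$ to $q$, and these two idempotents are similar in $\B^1$. It follows that $\A(u,v)$ and $\B(u,v)$ are isomorphic vector spaces for all $u,v$. Now $u\preceq v$ if and only if $\A(u,v)\ne0$, and $u$ lies on a cycle if and only if $\dim\A(u,u)>1$. This proves the first assertion.

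If $w$ lies on no cycle, then $M_w=\{\chi_w\}$. So the kernel $\fm_w$ of $\chi_w$ in $\A^1$ is carried by $\phi$ onto the corresponding ideal of $\B^1$. It remains to check that, for distinct $u$ and $v$ lying on no cycle,
\[
(\fm_u\cap\fm_v)/\fm_v\fm_u\simeq\A(u,v)/\D(u,v),
\]
where $\fm_v\fm_u$ is the algebraic span of the products. The map $a\mapsto P_vaP_u+\D(u,v)$ is onto. It annihilates $\fm_v\fm_u$, because $P_v\fm_v\subseteq P_v\A_+$ and $\fm_uP_u\subseteq\A_+P_u$. Conversely, if $a\in\fm_u\cap\fm_v$ and $P_vaP_u\in\D(u,v)$, then each term of
\[
a=P_vaP_u+(1-P_v)a+(P_va)(1-P_u)
\]
belongs to $\fm_v\fm_u$.
\end{proof}

We can now solve problem (i).

\begin{theorem}\label{T:main}
Let $G$ and $H$ be countable directed graphs. Then $\T^+(G)$ and $\T^+(H)$ are isomorphic as algebras if and only if $G^0$ can be identified with $H^0$ so that
\begin{enumerate}
\item $G$ and $H$ have the same flexible pairs, and
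\item $m_G(u,v)=m_H(u,v)$ for all pairs of vertices, with the possible exception of finitely many flexible pairs.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi\colon\T^+(G)\to\T^+(H)$ be an isomorphism, and identify the vertices as above. Lemma~\ref{L:inv} gives (1).

Choose a frame $(U,T)$ for $\fS(\phi)$ as in Lemma~\ref{L:frame}, and let $(u,v)\notin U\times T$. If $e$ is an edge of $H$ from $u$ to $v$, then $\delta_e$ vanishes on $\fS(\phi)$, and so $\delta_e\phi$ is continuous by (S1). These functionals are $(\chi_v\phi,\chi_u\phi)$-derivations that are independent modulo the inner ones. Lemma~\ref{L:der} gives $m_H(u,v)\le m_G(u,v)$. The same argument for $\phi^{-1}$ gives the reverse inequality outside another frame.

Hence the multiplicities differ at only finitely many pairs $(u,v)$, each with $u$ initial and $v$ terminal. If $u=v$, both multiplicities are zero. If $u\ne v$ and the pair is not flexible, then Lemmas~\ref{L:dich} and~\ref{L:inv} give
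\[
m_G(u,v)=d_G(u,v)=d_H(u,v)=m_H(u,v).
\]
This proves (2).

Conversely, assume (1) and (2). If $G$ has an edge from $u$ to $v$, then either $H$ has one too, or $(u,v)$ is flexible and hence is joined by a path in $H$. By symmetry the two graphs have the same relation $\preceq$. They also have the same loop edges, and therefore the same vertices lie on cycles. Consequently there is a common frame $(U,T)$ such that $U\times T$ contains all the exceptional pairs. Outside $U\times T$ we may identify the edges of $G$ with those of $H$. By Lemma~\ref{L:dich}, a flexible critical pair has $d_G=\fc=d_H$, and any other critical pair has $d_G=m_G=m_H=d_H$. So Theorem~\ref{T:extend} applies.
\end{proof}

The next theorem solves problem (ii).

\begin{theorem}\label{T:cont}
Let $G$ be a countable directed graph.
\begin{enumerate}
\item Every epimorphism from a Banach algebra onto $\T^+(G)$ is continuous if and only if no path of positive length goes from an initial vertex to a terminal vertex.
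\item Every isomorphism from a Banach algebra onto $\T^+(G)$ is continuous if and only if $G$ has no flexible pair. If there is a flexible pair, then $\T^+(G)$ has a discontinuous automorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If there is no such path, then the separating ideal is zero by Lemma~\ref{L:frame}. Suppose that $\mu$ is such a path, from $u$ to $v$. Form $G'$ by adding new edges $g_1,g_2,\dots$ from $u$ to $v$. In $G'$ the vertex $u$ is still initial and $v$ is still terminal. The $L_{g_n}$ are independent modulo $\D_{G'}(u,v)+\bbC L_\mu$. So Corollary~\ref{C:auto} gives an automorphism of $\T^+(G')$ with $L_{g_n}\mapsto L_{g_n}+nL_\mu$. Follow it by the restriction map of Lemma~\ref{L:basic}(iii). The result is an epimorphism onto $\T^+(G)$ that sends the contraction $L_{g_n}$ to $nL_\mu$.

(2) Let $(u,v)$ be flexible and choose a nonzero $z_0\in\A(u,v)$. The subspace $\D(u,v)+\bbC z_0$ has infinite codimension, so some unbounded functional vanishes on it. Corollary~\ref{C:auto} then gives a discontinuous automorphism.

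Assume that there is no flexible pair, and let $|\cdot|$ be any complete algebra norm on $\A=\T^+(G)$. Apply Lemma~\ref{L:frame} to the identity map $(\A,|\cdot|)\to(\A,\nor{\cdot})$. The blocks of the resulting frame are closed for both norms, being the ranges of the idempotents $a\mapsto P_qaP_p$. The separating ideal lies in the sum of the critical blocks. By the closed graph theorem, the two norms are equivalent on each non-critical block.

For the critical blocks we use induction on the gap. Write $z\in\D(u,v)$ as in Lemma~\ref{L:dich}, and expand each product as $x_iy_i=\sum_t(x_iP_t)(P_ty_i)$, with $t$ interior. All the factors lie in blocks that have already been treated. Hence $|z|\le C'\nor{z}$ on $\D(u,v)$, for some constant $C'$. This subspace is $\nor{\cdot}$-closed and has finite codimension, so an inequality of the same kind holds on $\A(u,v)$. The open mapping theorem completes the induction. Thus the two norms are equivalent on $\A$.
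\end{proof}

By Theorem~\ref{T:main}, a graph without flexible pairs is determined by its abstract tensor algebra. A graph with no sources has no initial vertices, and one with no sinks has no terminal vertices, so we recover \cite[Corollary 2.15]{KK}. The following gives many further cases, including all graphs without multiple edges and all graphs in which each vertex receives finitely many edges.

\begin{proposition}\label{P:bounded}
If $\sup_wm(w,v)<\infty$, then no pair $(u,v)$ is flexible.
\end{proposition}
\begin{proof}
Let $u\neq v$ be initial. It suffices to show that every $z\in\A(u,v)$ that vanishes on the edges is decomposable. Using Lemma~\ref{L:basic}(i), split $z$ into finitely many pieces, in each of which distinct last edges have distinct sources. Such a piece has the form $\sum_fL_fy_f$, with $y_f\in P_{s(f)}\A_+P_u$ and $\sum_f\nor{y_f}^2<\infty$. Choose positive numbers $t_f\to0$ with $\sum_ft_f^{-2}\nor{y_f}^2<\infty$. The $L_f$ have orthogonal ranges and orthogonal initial spaces, so $x=\sum_ft_fL_f$ converges in norm. The series $y=\sum_ft_f^{-1}y_f$ converges by Lemma~\ref{L:basic}(i), and the piece equals $xy$.
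\end{proof}

When there are finitely many vertices, flexibility can be read directly from the graph. Call a path $e_n\cdots e_1$, $n\geq1$, \emph{wide} if it satisfies both of the following conditions:
\begin{itemize}
\item the last edge $e_n$ has infinite multiplicity;
\item the first edge $e_1$ has infinite multiplicity, or $r(e_1)$ lies on a cycle.
\end{itemize}

\begin{proposition}\label{P:wide}
Let $u$ be initial and $v$ terminal. If there is a wide path from $u$ to $v$, then $(u,v)$ is flexible. The converse holds when $G^0$ is finite.
\end{proposition}
\begin{proof}
Let $e_n\cdots e_1$ be a wide path from $u$ to $v$. If $n=1$, then $m(u,v)=\infty$ and Lemma~\ref{L:dich} applies. Suppose that $n\ge2$. Put $\mu=e_{n-1}\cdots e_2$, which is a vertex if $n=2$, and let $f_1,f_2,\dots$ be the edges parallel to $e_n$. By Lemma~\ref{L:dich} it is enough to find an element of $\A(u,v)$ that vanishes on the edges and is not decomposable.

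Suppose first that there are infinitely many edges $g_1,g_2,\dots$ parallel to $e_1$. For $x,y\in\A_+$ we have
\[
(xy)(f_j\mu g_i)=\sum_{\mu=\alpha\beta}x(f_j\alpha)\,y(\beta g_i).
\]
So the matrix $[z(f_j\mu g_i)]_{j,i}$ has finite rank for every $z\in\D(u,v)$. The element $\sum_j2^{-j}L_{f_j\mu g_j}$ is therefore not decomposable.

Suppose next that $c$ is a cycle at $r(e_1)$. For $z\in\A(u,v)$ define functions in the Hardy space $H^2$ by
\[
z_j(\zeta)=\sum_{k\ge0}z(f_j\mu c^ke_1)\,\zeta^k,\qquad j\ge1.
\]

\medskip
\noindent\textit{Claim.} If $z\in\D(u,v)$, then the functions $z_j$ lie in a finitely generated module over the disc algebra $A(\bbD)$.

\noindent\textit{Proof of the Claim.}
Let $c=c'c''$, with $c''$ of positive length. For $b\in\A$ put $h_b(\zeta)=\sum_kb(c^kc')\zeta^k$. Restrict $b$ to the span of the vectors $\xi_{c''c^l}$, $l\geq0$, and project onto the span of the vectors $\xi_{c^k}$, $k\geq0$. The resulting operator is multiplication by $\zeta h_b$ on $H^2$. Hence $\nor{h_b}_\infty\le\nor{b}$, and approximation by polynomials shows that $h_b\in A(\bbD)$.

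Now let $x\in\A$. Delete its finitely many coefficients on the proper left segments of $f_j\mu$ and apply Lemma~\ref{L:basic}(ii). This shows that
\begin{equation}\label{eq:h}
\sum_kx(f_j\mu c^kc')\,\zeta^k\in A(\bbD).
\end{equation}

Let $z=xy$ with $x\in P_v\A_+$ and $y\in\A_+P_u$, and sort the terms of \eqref{eq:conv} according to the position of the cut. A cut after $f_j\alpha$, where $\alpha$ is a proper left segment of $\mu$, contributes to $z_j$ the scalar $x(f_j\alpha)$ times a function in $H^2$. The cuts after $f_j\mu c^kc'$, for fixed $c'$ and all $k$, together contribute the function \eqref{eq:h} times a function in $H^2$. These functions in $H^2$ are finite in number, and they are formed from coefficients of $y$ that do not depend on $j$. The Claim follows.

\medskip
Since $A(\bbD)$ is a commutative domain, the functions $z_j$ of a decomposable element are linearly dependent over it. Let $B$ be a Blaschke product whose zeros accumulate at every point of $\bbT$. By Lemma~\ref{L:basic}(i) there is a $z\in\A(u,v)$, supported on the paths $f_j\mu c^ke_1$, with $z_j=2^{-j}B^j$. In a nontrivial relation $\sum_ja_jB^j=0$ over $A(\bbD)$, the first nonzero $a_j$ would vanish at the zeros of $B$. It would then vanish on $\bbT$, which is impossible. So $z$ is not decomposable.

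For the converse, let $G^0$ be finite and let $u\neq v$ be joined by no wide path. Then $m(u,v)<\infty$. Every longer path from $u$ to $v$ either has a last edge $f$ of finite multiplicity, or has a first edge $e$ of finite multiplicity whose range lies on no cycle. There are only finitely many edges of finite multiplicity. Apply Lemma~\ref{L:basic}(i) at $u$ and at the vertices $r(e)$. It shows that an element of $\A(u,v)$ that vanishes on the edges is a finite sum of products $L_fy$ and $xL_e$, with $y\in\A_+P_u$ and $x\in P_v\A_+$. Hence $d(u,v)=m(u,v)<\infty$.
\end{proof}

Let $G^0$ be finite. The \emph{saturation} $\widetilde G$ is obtained from $G$ by making $m(u,v)$ infinite whenever $u$ is initial, $v$ is terminal and there is a wide path from $u$ to $v$.

\begin{corollary}\label{C:finite}
Let $G$ and $H$ be countable directed graphs with finitely many vertices. Then $\T^+(G)$ and $\T^+(H)$ are isomorphic as algebras if and only if $\widetilde G$ and $\widetilde H$ are isomorphic graphs.
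\end{corollary}
\begin{proof}
If the algebras are isomorphic, then $\widetilde G\simeq\widetilde H$ by Theorem~\ref{T:main} and Proposition~\ref{P:wide}. For the converse it suffices to show that $\T^+(G)\simeq\T^+(\widetilde G)$. The graphs $G$ and $\widetilde G$ have the same relation $\preceq$, and the same vertices lie on cycles. Given a wide path in $\widetilde G$, replace each edge that joins a flexible pair of $G$ by a wide path of $G$ with the same endpoints. The result is a wide path in $G$. So the two graphs have the same flexible pairs, and Theorem~\ref{T:main} applies.
\end{proof}

\section{Concluding remarks and open problems}

The smallest instance of Theorem~\ref{T:main} can be checked by hand.

\begin{example}\label{E:three}
For $k\in\{0,1,\dots,\infty\}$ let $G_k$ have vertices $u,w,v$, with $m(u,w)=m(w,v)=\infty$, $m(u,v)=k$ and no other edges. Then
\[
\T^+(G_k)=\begin{bmatrix}\bbC&\ell^2&(\ell^2\otimes\ell^2)\oplus\ell^2_k\\0&\bbC&\ell^2\\0&0&\bbC\end{bmatrix},
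\]
where $\otimes$ is the Hilbert space tensor product. The products of the two middle entries span only the algebraic tensor product, which has codimension $\fc$ in the corner for every $k$. A linear bijection of the corners that fixes the algebraic tensor product gives an algebra isomorphism $\T^+(G_0)\to\T^+(G_k)$.

By \cite[Theorem 2.11]{KK}, no two of these algebras are isomorphic as Banach algebras. Thus algebraically isomorphic tensor algebras need not come from unitarily equivalent correspondences, even over $\bbC^3$. The algebras $\T^+(G_k)$ are weakly closed, so the graph is not an algebraic invariant of its free semigroupoid algebra either.
\end{example}

The graphs $G_k$ have no loop edges, so \cite[Corollary 2.16]{KK} does not hold as stated. The dimension count given there does not account for the two dimensional representations that vanish on $\D(u,v)$ but not on its closure. Proposition~\ref{P:bounded} supplies a hypothesis under which the conclusion is valid. It is not enough to require that all multiplicities be finite.

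\begin{example}
Let $G$ have vertices $u,v,w_1,w_2,\dots$, with $m(u,w_n)=m(w_n,v)=n$ and no other edges. Then $\A(u,v)$ is the Hilbert space direct sum of the matrix spaces $M_n(\bbC)$, and the components of a decomposable element have uniformly bounded rank. The element $(2^{-n}I_n)_n$ is not decomposable, so $(u,v)$ is the unique flexible pair. This remains true after adding an edge from $u$ to $v$. The new graph is not isomorphic to $G$, but its tensor algebra is isomorphic to $\T^+(G)$.
\end{example}

The last example shows that the finiteness requirement in Theorem~\ref{T:main} and the asymmetry in the definition of a wide path are both necessary.

\begin{example}
The disjoint union of infinitely many copies of $G_0$ and the disjoint union of infinitely many copies of $G_1$ have non-isomorphic tensor algebras, by Theorem~\ref{T:main}. These algebras are nevertheless $c_0$-sums of isomorphic summands.

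Next, let $G$ consist of one edge from $u$ to $w$, one loop edge at $w$, and infinitely many edges from $w$ to $v$. By Corollary~\ref{C:finite}, adding an edge from $u$ to $v$ does not change the abstract tensor algebra. If all the arrows of these two graphs are reversed, the flexible pair disappears and the algebras are no longer isomorphic.
\end{example}

For infinite vertex sets, Propositions~\ref{P:bounded} and~\ref{P:wide} leave some cases in which $d(u,v)$ has to be computed directly.

\begin{question}
Is there a combinatorial description of the flexible pairs of an arbitrary countable graph?
\end{question}

Our recovery of the edges uses the norm density of the polynomials, which fails in the weak closure.

\begin{question}
What is the analogue of Theorem~\ref{T:main} for free semigroupoid algebras?
\end{question}

Finally, Theorem~\ref{T:sep} suggests that the behavior found here for graphs is typical.

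\begin{question}
Suppose that two separable $\ca$-correspondences have algebraically isomorphic tensor algebras. Can their tensor algebras be made isomorphic as Banach algebras by adding direct summands on which the coefficient algebras act, on both sides, through finite dimensional quotients?
\end{question}

\begin{thebibliography}{99}

\bibitem{ArvJ} W. Arveson and K. Josephson, \textit{Operator algebras and measure preserving automorphisms II}, J. Funct. Anal. \textbf{4} (1969), 100--134.

\bibitem{Chr} J.P.R. Christensen, \textit{Codimension of some subspaces in a Fr\'echet algebra}, Proc. Amer. Math. Soc. \textbf{57} (1976), 276--278.

\bibitem{Dales} H.G. Dales, \textit{Banach algebras and automatic continuity}, Oxford University Press, 2000.

\bibitem{DK08} K.R. Davidson and E.G. Katsoulis, \textit{Isomorphisms between topological conjugacy algebras}, J. Reine Angew. Math. \textbf{621} (2008), 29--51.

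\bibitem{DK} K.R. Davidson and E.G. Katsoulis, \textit{Operator algebras for multivariable dynamics}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~982.

\bibitem{DR} K.R. Davidson and J. Roydor, \textit{Isomorphisms of tensor algebras of topological graphs}, Indiana Univ. Math. J. \textbf{60} (2011); arXiv:1004.0623.

\bibitem{DHK} A.P. Donsig, T.D. Hudson and E.G. Katsoulis, \textit{Algebraic isomorphisms of limit algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1169--1182.

\bibitem{Dor} A. Dor-On, \textit{Isomorphisms of tensor algebras arising from weighted partial systems}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1507.08400.

\bibitem{DM} A. Dor-On and D. Markiewicz, \textit{Operator algebras and subproduct systems arising from stochastic matrices}, J. Funct. Anal. \textbf{267} (2014); arXiv:1401.7032.

\bibitem{John} B.E. Johnson, \textit{The uniqueness of the (complete) norm topology}, Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

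\bibitem{KS} E.T.A. Kakariadis and O.M. Shalit, \textit{Operator algebras of monomial ideals in noncommuting variables}, J. Math. Anal. Appl. \textbf{472} (2019); arXiv:1501.06495.

\bibitem{KK} E.G. Katsoulis and D.W. Kribs, \textit{Isomorphisms of algebras associated with directed graphs}, Math. Ann. \textbf{330} (2004), 709--728; arXiv:math/0309363.

\bibitem{Kec} A.S. Kechris, \textit{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KP} D.W. Kribs and S.C. Power, \textit{Free semigroupoid algebras}, J. Ramanujan Math. Soc. \textbf{19} (2004).

\bibitem{Loy} R.J. Loy, \textit{Multilinear mappings and Banach algebras}, J. London Math. Soc. (2) \textbf{14} (1976), 423--429.

\bibitem{MS} P.S. Muhly and B. Solel, \textit{Tensor algebras over $\ca$-correspondences: representations, dilations, and $\ca$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

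\bibitem{Sin} A.M. Sinclair, \textit{Automatic continuity of linear operators}, London Math. Soc. Lecture Note Series 21, Cambridge University Press, 1976.

\bibitem{Sol} B. Solel, \textit{You can see the arrows in a quiver operator algebra}, J. Aust. Math. Soc. \textbf{77} (2004), 111--122.

\end{thebibliography}

\end{document}
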